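\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Aff}{\mathrm{Aff}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{On the topological classification of\\ finite-dimensional linear group actions}
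\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
For a connected Lie group, topological conjugacy of finite-dimensional linear actions is shown to imply linear conjugacy if and only if all such actions are completely reducible. The completely reducible actions of every connected Lie group are classified up to topological conjugacy, and for an arbitrary group their non-elementary part is proved to be a topological invariant. The connected Lie groups to which the theorem of Kuiper and Ladis on central flows extends are determined. That theorem already fails for unipotent actions of $\R^2$.
\end{abstract}

\noindent{\small {\bf Keywords.} Linear action, topological conjugacy, nonlinear similarity, complete reducibility, affine group.}

\noindent{\small {\bf MSC2020.} 37C15, 37C85, 22E45, 57S20.}

\section{Introduction}

Fix a topological group $G$. A {\bf linear action} $\Phi$ of $G$ on a finite-dimensional real normed space $X$ is a continuous homomorphism $g\mapsto \Phi_g$ into $\GL(X)$. Linear flows and invertible linear operators correspond to $G=\R$ and $G=\Z$. Linear actions $\Phi,\Psi$ of $G$ on $X,Y$ are {\bf topologically conjugate} if there is a homeomorphism $h:X\to Y$, called a {\bf conjugacy}, with
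\begin{equation}\label{eq1}
h(\Phi_g x)=\Psi_g h(x)\quad \forall (g,x)\in G\times X\, .
\end{equation}
They are {\bf linearly conjugate}, written $\Phi\simeq\Psi$, if $h$ can be taken linear. (To allow for a constant change of time, as is customary for flows, compose $\Psi$ with an automorphism of $G$.) Call $G$ {\bf rigid} if any two of its linear actions that are topologically conjugate are also linearly conjugate.

How much linear algebra survives a continuous change of coordinates is an old question, going back to Poincar\'e and de Rham. For flows it was answered by Kuiper \cite{Kuiper} and Ladis \cite{Ladis}, and a complete elementary treatment is due to Berger and Wynne \cite{BW}: of the stable and unstable parts only the dimensions survive, while the central part survives entirely. Compact connected Lie groups are rigid \cite{Schultz}. For operators, Kuiper and Robbin \cite{KR} reduced the question to finite cyclic groups, and some of these are not rigid, as Cappell and Shaneson \cite{CS} discovered. For non-compact Lie groups of dimension greater than one, no general answer seems to be on record. The following {\bf rigidity theorem} identifies all rigid connected Lie groups. Recall that $\Phi$ is {\bf completely reducible} if every invariant subspace has an invariant complement.

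\begin{theorem}\label{thmA}
For a connected Lie group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is rigid;
\item every linear action of $G$ is completely reducible;
\item every continuous affine action of $G$ on a finite-dimensional space has a fixed point.
\end{enumerate}
\end{theorem}

\noindent
Thus all connected semisimple Lie groups are rigid, and by Ado's theorem they are the only simply connected ones. The connected Euclidean and Poincar\'e groups are not rigid, nor is $\SL_n(\R)\ltimes\R^n$.

Whether or not $G$ is rigid, its completely reducible actions can be analysed in full. Here ``irreducible'' means that there is no invariant subspace other than $\{0\}$ and $X$. Call an irreducible action {\bf elementary} if, for some subgroup $G_1$ of finite index, the commutator subgroup of $G_1$ has bounded image. A completely reducible action splits as $\Phi\simeq\Phi_{\sE}\times\Phi_{\sN}$ on $X=X_{\sE}\oplus X_{\sN}$, where $X_{\sE}$ is the sum of the elementary irreducible subspaces and $X_{\sN}$ the sum of the non-elementary ones. Write $\Hom(G,\R)$ for the space of continuous homomorphisms. An action is {\bf conformal}, with {\bf dilation} $\chi\in\Hom(G,\R)$, if $g\mapsto e^{-\chi(g)}\Phi_g$ preserves an inner product. Let $X_\chi$ be the sum of all irreducible subspaces on which $\Phi$ is conformal with dilation in $\R^+\chi$, and let $\Phi_\chi$ be the action on $X_\chi$. The {\bf classification theorem} reads as follows.

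\begin{theorem}\label{thmB}
Let $\Phi,\Psi$ be completely reducible linear actions of a topological group $G$. Then the following are equivalent:
\begin{enumerate}
\item $\Phi,\Psi$ are topologically conjugate;
\item $\Phi_{\sN}\simeq\Psi_{\sN}$, and $\Phi_{\sE},\Psi_{\sE}$ are topologically conjugate.
\end{enumerate}
If $G$ is a connected Lie group, they are also equivalent to:
\begin{enumerate}
\item[(iii)] $\Phi_{\sN}\simeq\Psi_{\sN}$, and for every $\chi\in\Hom(G,\R)$, including $\chi=0$, the restrictions of $\Phi_\chi,\Psi_\chi$ to $\ker\chi$ are linearly conjugate.
\end{enumerate}
\end{theorem}

\noindent
The first part makes no assumption on $G$. It applies, for instance, to irreducible actions of free groups, surface groups or lattices whose image is Zariski dense in a non-compact semisimple group. Such actions are non-elementary, so two of them are topologically conjugate only if they are linearly conjugate.

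The third result concerns the hardest part of the theorem of Kuiper and Ladis. Call $\Phi$ {\bf central} if every eigenvalue of every $\Phi_g$ has modulus one.

\begin{theorem}\label{thmC}
For a connected Lie group $G$ the following are equivalent:
\begin{enumerate}
\item any two topologically conjugate central linear actions of $G$ are linearly conjugate;
\item every continuous action of $G$ by isometries of a finite-dimensional Euclidean space leaves a point or a line invariant.
\end{enumerate}
\end{theorem}

\noindent
Every isometric flow has a fixed point or an axis, so (ii) holds for $G=\R$. It fails for $G=\R^k$ with $k\ge2$. The coincidence of topological and smooth classification for central flows thus depends on time being one-dimensional.

A few small cases illustrate the three theorems. For the group of $2\times2$-matrices of positive determinant, the actions $g\mapsto(\det g)^c$ on $\R$ fall into three topological classes, according to the sign of $c$, whereas no two of the actions $g\mapsto(\det g)^c g$ on $\R^2$ are topologically conjugate. The group $\SL_2(\R)$ is rigid, yet $\SL_2(\R)\ltimes\R^2$ has a {\bf nonlinear similarity}, that is, a pair of topologically but not linearly conjugate linear actions, in dimension $15$. The group $\R^2$ has a unipotent nonlinear similarity in dimension $9$.

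Section \ref{sec2} collects conjugacy invariants of elementary actions and of central flows. In Section \ref{sec3} a conjugacy is rescaled along a sequence in $G$, and the limit is shown to be polynomial on a suitable subspace. This yields the invariance of $\Phi_{\sN}$. Section \ref{sec4} constructs a nonlinear similarity for the affine group of $\R^n$, for every $n\ge2$. The three theorems are proved in Section \ref{sec5}, which ends with a comparison with earlier work. Section \ref{sec6} extends Theorem \ref{thmA} to arbitrary topological groups. The symbols $\R^+$ and $\N_0$ denote the positive reals and the non-negative integers.

\section{Conjugacy and cores}\label{sec2}

If $h$ is a conjugacy then $h(0)$ is fixed by $\Psi$, so $h-h(0)$ is a conjugacy too. Henceforth $h(0)=0$. Both $h$ and $h^{-1}$ map bounded sets to bounded sets. An action is {\bf bounded} if its image is bounded, or equivalently if it preserves an inner product.

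Three standard facts about a completely reducible action are used freely. It is determined up to linear conjugacy by its trace. Its restriction to a normal subgroup is completely reducible (Clifford's theorem). If the group is a Lie group, then the Lie algebra of the image is the direct sum of its centre and its derived algebra.

Given $\Phi,\Psi$, the {\bf Zariski topology} on $G^p$ has as closed sets the common zero sets of polynomials in the entries of $\Phi_{g_i},\Psi_{g_i}$, $1\le i\le p$. The Zariski component $G^\circ$ of the identity is a closed normal subgroup of finite index, and each of its finite index subgroups is Zariski dense in it. Every product of cosets of $G^\circ$ is irreducible, meaning that finitely many non-empty Zariski open subsets of it always meet; see \cite[Ch.~5]{Wehr}. If $G$ is a connected Lie group then $G^\circ=G$. Let $G'$ be the commutator subgroup of $G^\circ$.

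\begin{lem}\label{lemE}
Let $\Phi$ be completely reducible. Then:
\begin{enumerate}
\item $X_{\sE}$ is the set of points with bounded $G'$-orbit;
\item the restriction of $\Phi_{\sE}$ to $G^\circ$ is a direct sum of irreducible conformal actions.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z$ be an elementary irreducible subspace. The commutators of some finite index subgroup $G_1$ preserve an inner product on $Z$. The pairs $(g,\wt g)$ whose commutator preserves this inner product form a Zariski closed set containing $(G_1\cap G^\circ)^2$, and hence $(G^\circ)^2$. So $G'$ acts boundedly on $Z$. Conversely, since $G'$ is normal, the points with bounded $G'$-orbit form an invariant subspace, and its irreducible summands are elementary. This proves (i).

For (ii), let $Z\subset X_{\sE}$ be irreducible under $G^\circ$, and let $\cG$ be the Zariski closure of the image of $G^\circ$ in $\GL(Z)$. This Lie group has finitely many components and is Zariski connected, so its Lie algebra $\mathfrak g$ acts irreducibly. Thus $\mathfrak g=[\mathfrak g,\mathfrak g]\oplus\mathfrak z$ with $\mathfrak z$ the centre. By (i), all commutators in $\cG$ preserve one inner product, so $[\mathfrak g,\mathfrak g]$ generates a bounded group. By Schur's lemma, $\mathfrak z$ lies in a subfield of $\mathrm{End}\,Z$ isomorphic to $\R$ or $\C$. Consequently the group $\{|\det B|^{-1/\dim Z}B:B\in\cG\}$ is bounded.
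\end{proof}

The next lemma is the rigidity of compact connected groups \cite{Schultz}. Its proof is short.

\begin{lem}\label{lemB}
Topologically conjugate bounded linear actions of a connected Lie group are linearly conjugate.
\end{lem}

\begin{proof}
By continuity, (\ref{eq1}) extends to the closure of the image of $G$ in $\GL(X)\times\GL(Y)$. This is a compact connected Lie group, so it is covered by its one-parameter subgroups. Fix one of them, and let $m(s)=m(-s)$ and $\wt m(s)=\wt m(-s)$ be the multiplicities of $is$ as an eigenvalue of its generators on $X$ and $Y$. On $X$, the fixed space of the flow has dimension $m(0)$, and that of the time-$2\pi/s$-map has dimension $\sum_{k\in\Z}m(ks)$. By invariance of domain, these numbers equal their counterparts on $Y$. Hence $m(0)=\wt m(0)$, and there can be no largest $s>0$ with $m(s)\ne\wt m(s)$. So $m=\wt m$, and $\Phi,\Psi$ have the same trace.
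\end{proof}

Jordan blocks are detected by the following {\bf cores}. They are a variant of the iterated cores of \cite[Sec.~3]{BW}.

\begin{lem}\label{lemC}
Let $\Phi_t=R_te^{tA}$ be a linear flow on $X$, where $R$ is a bounded linear flow commuting with the nilpotent operator $A$. Let $j\in\N_0$. A point $x$ lies in $C_j:=\ker A\cap A^jX$ if and only if its orbit is bounded and there are sequences $(t_k)$ in $\R$ and $(x_k)$ in $X$ with
\begin{equation}\label{eqcore}
\Phi_{it_k}x_k\to0\quad\forall\, 0\le i<j\, ,\qquad \Phi_{jt_k}x_k\to x\, .
\end{equation}
\end{lem}

\begin{proof}
The orbit of $x$ is bounded exactly when $Ax=0$. If (\ref{eqcore}) holds, then
$$
R_{jt_k}(e^{t_kA}-\mathrm{id})^jx_k=\sum\nolimits_{i=0}^j(-1)^{j-i}\tbinom ji R_{(j-i)t_k}\Phi_{it_k}x_k\to x\, ,
$$
and so $x\in A^jX$. Conversely, let $x=A^jw$ and $Ax=0$. Choose $t_k\to+\infty$ with $R_{t_k}\to\mathrm{id}$. Put $p(s)=\binom sj$ and $x_k=\sum_{m=0}^jp^{(m)}(0)\,t_k^{-m}A^{j-m}w$. By Taylor's formula,
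$$
e^{st_kA}x_k=\sum\nolimits_{m=0}^jp^{(m)}(s)\,t_k^{-m}A^{j-m}w\to p(s)x\quad\forall s\in\R\, ,
$$
which gives (\ref{eqcore}).
\end{proof}

\section{Rescaled conjugacies}\label{sec3}

This section proves the main implication of Theorem \ref{thmB}.

\begin{theorem}\label{thmN}
If two completely reducible linear actions $\Phi,\Psi$ of a topological group are topologically conjugate, then $\Phi_{\sN}\simeq\Psi_{\sN}$.
\end{theorem}

\noindent
The proof rests on two lemmas. The first replaces $h$ by a conjugacy that carries the fibres of one linear map onto the fibres of another.

\begin{lem}\label{lemR}
Let $h$ be a conjugacy from $\Phi$ to $\Psi$. Let $g_k\in G$, and let $D_k\in\GL(X)$, $\wt D_k\in\GL(Y)$ commute with $\Phi$, $\Psi$, respectively. Assume that
$$
\Phi_{g_k}D_k\to L\, ,\qquad\Psi_{g_k}\wt D_k\to\wt L\, ,
$$
and that neither $\ker L$ nor $\ker\wt L$ contains a non-zero invariant subspace. Then there is a conjugacy $H$ from $\Phi$ to $\Psi$ with $H(0)=0$ and $\wt L\circ H=h\circ L$.
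\end{lem}

\begin{proof}
Each $H_k=\wt D_k^{-1}\circ h\circ D_k$ is a conjugacy with $H_k(0)=0$. For every $a\in G$,
\begin{equation}\label{eqR}
\Psi_{g_k}\wt D_k\Psi_aH_k(x)=h(\Phi_{g_k}D_k\Phi_ax)\to h(L\Phi_ax)
\end{equation}
locally uniformly in $x$. The invariant subspace $\bigcap_{a\in G}\ker(\wt L\Psi_a)$ is zero, so $\bigcap_{i=1}^p\ker(\wt L\Psi_{a_i})=\{0\}$ for suitable $a_1,\ldots,a_p$. The linear maps $y\mapsto(\Psi_{g_k}\wt D_k\Psi_{a_i}y)_{i=1}^p$ then converge to an injective map, and so for large $k$ they have left inverses that converge as well. Applying these to (\ref{eqR}) shows that $H_k$ converges locally uniformly to a continuous map $H$. By symmetry, $H_k^{-1}$ also converges locally uniformly, and the two limits are inverse to each other. Thus $H$ is a conjugacy. Taking for $a$ the identity in (\ref{eqR}) gives $\wt L\circ H=h\circ L$.
\end{proof}

The second lemma says that a map which preserves enough linear foliations is polynomial. Write $\Delta_wF(x)=F(x+w)-F(x)$.

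\begin{lem}\label{lemP}
Let $F:X\to Y$ be continuous, and let $K_{ij}\subset S\subset X$ and $\wt K_{ij}\subset Y$ be subspaces, for $1\le i\le p$ and $1\le j\le q$. Assume that:
\begin{enumerate}
\item $\Delta_wF$ takes its values in $\wt K_{ij}$ whenever $w\in K_{ij}$;
\item $K_{i1}+\ldots+K_{iq}=S$ for every $i$;
\item $\wt K_{1j_1}\cap\ldots\cap\wt K_{pj_p}=\{0\}$ for all $j_1,\ldots,j_p$.
\end{enumerate}
Then the restriction of $F$ to $S$ is a polynomial map.
\end{lem}

\begin{proof}
Difference operators commute. So if $w_i\in K_{ij_i}$ for every $i$, then by (i) the values of $\Delta_{w_1}\cdots\Delta_{w_p}F$ lie in each $\wt K_{ij_i}$, and by (iii) they vanish. Note that $\Delta_{w+\wt w}$ is the sum of $\Delta_w$ and a translate of $\Delta_{\wt w}$. With (ii) it follows that $\Delta_{w_1}\cdots\Delta_{w_p}F=0$ for all $w_1,\ldots,w_p\in S$. By Fr\'echet's theorem \cite{Frechet}, $F|_S$ is a polynomial of degree less than $p$. (Indeed, all derivatives of order $p$ of its mollifications vanish.)
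\end{proof}

\begin{proof}[Proof of Theorem \ref{thmN}]
Let $\Sigma$ be a set of representatives of the irreducible actions that occur in $\Phi$ or $\Psi$, and let $\tau\in\Sigma$ be non-elementary. It suffices to show that $\tau$ has the same multiplicity in $\Phi$ and $\Psi$.

\smallskip\noindent
{\em Step I -- Normalized limits.}
Choose $g_k\in G'$ with $\|\tau_{g_k}\|\to+\infty$. Being a product of commutators in $G^\circ$, each $g_k$ has determinant $1$ on every $G^\circ$-invariant subspace. In particular $r_{k,\sigma}:=\|\sigma_{g_k}\|\ge1$ for all $\sigma\in\Sigma$. Pass to a subsequence along which, for every $\sigma$, the numbers $r_{k,\sigma}$ converge in $[1,+\infty]$ and the operators $\sigma_{g_k}/r_{k,\sigma}$ converge to some $L_\sigma\ne0$. Call $\sigma$ {\em large} if $r_{k,\sigma}\to+\infty$; thus $\tau$ is large. Let $S\subset X$ and $\wt S\subset Y$ be the sums of the isotypic components of large type.

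Let $D_k$ and $\wt D_k$ multiply the $\sigma$-isotypic components of $X$ and $Y$ by $1/r_{k,\sigma}$. Then the limits $L,\wt L$ of Lemma \ref{lemR} exist. On an irreducible subspace of type $\sigma$ they are similar to $L_\sigma$, hence non-zero. So $K:=\ker L$ and $\wt K:=\ker\wt L$ contain no non-zero invariant subspace.

If $\sigma$ is not large then $\det L_\sigma\ne0$. Thus $K\subset S$. If $\sigma$ is large and $Z$ is a $G^\circ$-irreducible subspace of the $\sigma$-isotypic component of $X$, then $LZ\subset Z$ and $\det L|_Z=\lim r_{k,\sigma}^{-\dim Z}=0$. Hence $Z\cap K\ne\{0\}$, and so $Z\subset\sum_{a\in G^\circ}\Phi_aK$. By Clifford's theorem these spaces $Z$ span $S$. The same applies in $Y$, and therefore
\begin{equation}\label{eqspan}
\sum\nolimits_{a\in bG^\circ}\Phi_aK=S\, ,\qquad\sum\nolimits_{a\in bG^\circ}\Psi_a\wt K=\wt S\qquad\forall b\in G\, .
\end{equation}

\smallskip\noindent
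{\em Step II -- Invariant foliations.}
Let $H$ be the conjugacy of Lemma \ref{lemR}. For $a\in G$, $x\in X$ and $w\in\Phi_aK$,
$$
\wt L\Psi_a^{-1}H(x+w)=h\bigl(L\Phi_a^{-1}(x+w)\bigr)=h(L\Phi_a^{-1}x)=\wt L\Psi_a^{-1}H(x)\, ,
$$
that is,
\begin{equation}\label{eqfol}
\Delta_wH(x)\in\Psi_a\wt K\, .
\end{equation}
Together with (\ref{eqspan}) and $H(0)=0$, this gives $H(S)\subset\wt S$. Since $L\circ H^{-1}=h^{-1}\circ\wt L$, the roles of $\Phi$ and $\Psi$ can be interchanged, and so $H(S)=\wt S$.

\smallskip\noindent
{\em Step III -- General position.}
As $\wt K$ contains no non-zero invariant subspace, there are $b_1,\ldots,b_p\in G$ with $\bigcap_i\Psi_{b_i}\wt K=\{0\}$. Let $q=\dim X+1$, and consider the irreducible set $\prod_{i=1}^p(b_iG^\circ)^q$ of all arrays $(a_{ij})$ with $a_{ij}\in b_iG^\circ$. Each of the finitely many conditions
$$
\sum\nolimits_{j}\Phi_{a_{ij}}K=S\quad(1\le i\le p)\, ,\qquad\bigcap\nolimits_{i}\Psi_{a_{ij_i}}\wt K=\{0\}\quad(1\le j_1,\ldots,j_p\le q)
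$$
says that a certain matrix has the largest possible rank, and so is Zariski open. Each can be satisfied: those on the left by (\ref{eqspan}), those on the right by taking $a_{ij}=b_i$. Hence some array satisfies all of them. By (\ref{eqfol}), Lemma \ref{lemP} applies with $K_{ij}=\Phi_{a_{ij}}K$ and $\wt K_{ij}=\Psi_{a_{ij}}\wt K$.

Thus $H|_S:S\to\wt S$ is polynomial, and by symmetry so is its inverse. Its derivative at $0$ is then a linear conjugacy between the actions on $S$ and $\wt S$. These spaces contain the $\tau$-isotypic components of $X$ and $Y$, so the two multiplicities agree.
\end{proof}

\section{Nonlinear similarities}\label{sec4}

The conjugacies built in this section are shears. Each comes from a linear cocycle that is the coboundary of a continuous function, but not of a linear one. The mechanism is easiest to see for $G=\R^2$.

\begin{example}\label{ex9}
Identify $G=\R^2$ with $\C$. Let $P$ be the real vector space of complex polynomials $p(z)=p_0+p_1z+p_2z^2+p_3z^3$, with $\|p\|=\sum|p_j|$, and write $p^t=p(\,\cdot+t)$. On the $9$-dimensional space $P\times\R$ consider the unipotent actions
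$$
\Phi_t(p,s)=\bigl(p^t,\,s+\mathrm{Re}(\bar tp_3)\bigr)\, ,\qquad\Psi_t(p,s)=(p^t,s)\, .
$$
A linear functional $\lambda(p)+cs$ is $\Phi$-invariant precisely if $\lambda(tp')+c\,\mathrm{Re}(\bar tp_3)=0$ for all $t,p$. The choices $(t,p)=(1,z^3)$ and $(i,-iz^3)$ force $c=0$. So $\Phi$ has fewer invariant functionals than $\Psi$, and $\Phi\not\simeq\Psi$.

On the other hand, the identity $p_3t^3=t\bigl(p'(0)+p'(t)\bigr)-2\bigl(p(t)-p(0)\bigr)$ gives $|p_3||t|^2\le2(\|p\|+\|p^t\|)$ for all $t$. For $p_3\ne0$, let $\theta(p)\in\C$ be the barycentre of the weight
$$
t\mapsto\max\bigl\{2\min\nolimits_{u\in\C}\|p^u\|-\|p^t\|,\,0\bigr\}\, .
$$
This weight is supported where $|p_3||t|^2\le6\|p\|$. So $\theta$ is continuous on $\{p_3\ne0\}$, with $\theta(p^t)=\theta(p)-t$ and $|p_3||\theta(p)|^2\le6\|p\|$. Hence $f(p)=\mathrm{Re}\bigl(\overline{\theta(p)}\,p_3\bigr)$, extended by $0$ to $\{p_3=0\}$, is continuous on $P$. The map $h(p,s)=\bigl(p,s+f(p)\bigr)$ is a conjugacy from $\Phi$ to $\Psi$.
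\end{example}

For Theorem \ref{thmA} a shear is needed that also commutes with a possibly non-compact group of linear maps. A single construction covers all cases. Let $n\ge2$, and let $\Aff_n$ be the group of invertible affine maps of $\R^n$. Denote by $\cP$ the space of polynomial vector fields on $\R^n$ with degree at most $3$ and constant divergence, and by $\cP_0$ the subspace of those with divergence zero. The group $\Aff_n$ acts on both spaces by push-forward $v\mapsto g_*v$, which preserves the divergence.

\begin{theorem}\label{thmAff}
For every $n\ge2$, the actions of $\Aff_n$ on the dual space $X=\cP^*$ and on $Y=\cP_0^*\times\R$, trivial on the last factor, are topologically conjugate. If the Zariski closure of a subgroup $\Gamma\subset\Aff_n$ contains all translations, then their restrictions to $\Gamma$ are not linearly conjugate.
\end{theorem}

\noindent
For $n=2$ both spaces have dimension $15$. The proof needs some notation. Write $g\xi$ for the action on $X$, so that $(g\xi)(g_*v)=\xi(v)$. The functional $\delta=\dv\in X$ is fixed by $\Aff_n$, and it spans the annihilator of $\cP_0$. For $x\in\R^n$ let $\varepsilon_x(y)=(y-x)/n$. Then $\dv\varepsilon_x=1$ and $g_*\varepsilon_x=\varepsilon_{gx}$. Put
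$$
\ell_\xi(x)=\xi(\varepsilon_x)\, ,\qquad a(\xi)=\ell_\xi(0)\, .
$$
Thus $\ell_\xi$ is an affine function on $\R^n$, with $\ell_{g\xi}=\ell_\xi\circ g^{-1}$ and $\ell_\delta=1$. Let $|\cdot|_0$ be a seminorm on $X$ with kernel $\R\delta$; a specific one is chosen below. The functional $a$ is not invariant, but the following estimate bounds its defect uniformly over the whole group.

\begin{lem}\label{lem2pt}
There is a constant $C$ such that
\begin{equation}\label{eq2pt}
|a(g\xi)-a(\xi)|\le C\bigl(|\xi|_0+|g\xi|_0\bigr)\quad\forall g\in\Aff_n,\ \xi\in X\, .
\end{equation}
\end{lem}

\begin{proof}
Let $\|v\|$ be the maximal Euclidean length of $v$ on the unit ball. It suffices to find, for each $g$, a field $v\in\cP$ with $\dv v=1$ and $\|v\|,\|g_*v\|\le6$. Indeed, $v-\varepsilon_0$ and $g_*v-\varepsilon_0$ then lie in a fixed bounded subset of $\cP_0$, and
$$
a(g\xi)-a(\xi)=\xi(v-\varepsilon_0)-(g\xi)(g_*v-\varepsilon_0)\, .
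$$
Since $\|\cdot\|$ is invariant under orthogonal maps, by the singular value decomposition it may be assumed that the linear part of $g$ is diagonal. Let $R$ and $\wt R$ be the projections of $[-1,1]^n$ and $g^{-1}([-1,1]^n)$ to the $(x_1,x_2)$-plane. They are rectangles with sides parallel to the axes. It is enough to find a planar field $v=v_1\partial_1+v_2\partial_2$ with degree at most $2$ and divergence $1$ such that, on each of the two rectangles, $|v_i|$ is at most four times half the length of the $i$-th side. This requirement is unaffected by affine changes of the individual coordinates, and by interchanging them.

If for some $i$ the $i$-th sides of $R$ and $\wt R$ have a point $c$ in common, take $v=(x_i-c)\partial_i$. Otherwise, normalize so that $R$ and $\wt R$ have centres $(0,0)$ and $(1,1)$ and half side lengths $r_i$ and $s_i$. Then $r_i+s_i<1$, and it may be assumed that $r_1\le r_2$. If $s_1\le s_2$, take
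$$
v=(x_2-x_1)\,\partial_2\, ,
$$
for which $|v_2|\le2r_2$ on $R$ and $|v_2|\le2s_2$ on $\wt R$. If $s_1>s_2$, take
$$
v=x_1(1-x_1)\,\partial_1+2x_1(x_2-1)\,\partial_2\, .
$$
Then $\dv v=1$. On $R$ one has $|v_1|\le2r_1$ and $|v_2|\le4r_1\le4r_2$, while on $\wt R$ one has $|v_1|\le2s_1$ and $|v_2|\le4s_2$.
\end{proof}

As in Example \ref{ex9}, the next task is to minimize over orbits. For $\Aff_n$ such infima need not be continuous. For the general linear group they are, by the following known consequence of the theory of Kempf and Ness; cf.\ \cite{RS}.

\begin{prop}\label{propKN}
Let $\GL_d(\R)$ act rationally on a Euclidean space $T$, in such a way that transposed matrices act by adjoint operators. Then $w\mapsto\inf_{g\in\GL_d(\R)}\|gw\|$ is continuous on $T$.
\end{prop}

\begin{proof}
Complexify $T$, and call $w$ {\em critical} if $\langle Aw,w\rangle=0$ for all $A$ in the Lie algebra of $\GL_d(\C)$. By \cite{KN}, the $\GL_d(\C)$-orbit of a critical vector is closed, and all critical vectors in it have the same norm. Invariant polynomials separate closed orbits \cite[Cor.~1.2]{GIT}. So two critical vectors on which all invariant polynomials agree have the same norm.

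For $w\in T$, let $w^*$ be a shortest vector in the closure of $\GL_d(\R)w$. Then $\langle Aw^*,w^*\rangle=0$ for all real $A$, and hence $w^*$ is critical. If $w_k\to w$ then $(w_k^*)$ is bounded. Each of its accumulation points is critical and has the same invariants as $w$, hence as $w^*$. Thus $\|w_k^*\|\to\|w^*\|$.
\end{proof}

\begin{lem}\label{lemcont}
There are a seminorm $|\cdot|_0$ on $X$ with kernel $\R\delta$, and a norm $|\cdot|_1\ge\max\{|\cdot|_0,|a|\}$ on $X$, for which both
$$
\mu(\xi)=\inf\nolimits_{g\in\Aff_n}|g\xi|_0\qquad\text{and}\qquad m(\xi)=\inf\nolimits_{g\in\Aff_n}|g\xi|_0\,|g\xi|_1
$$
are continuous functions of $\xi$.
\end{lem}

\begin{proof}
Let $W=\R^{n+1}$, with standard basis $(e_i)$ and last coordinate $\omega\in W^*$. Identify the affine space $\R^n$ with $\{\omega=1\}$, and its translation vectors with $\ker\omega$. Then $\Aff_n$ is the stabilizer of $\omega$ in $\GL(W)$, and $W^*$ and $S^4W^*$ are the spaces of polynomials on $\R^n$ of degree at most $1$ and $4$. Let $\iota$ denote contraction. For $b\in\Lambda^3W$ the bivector $\iota_\omega b$ lies in $\Lambda^2\ker\omega$, so
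$$
\beta(b\otimes p)=\iota_{dp}\,\iota_\omega b
$$
defines an $\Aff_n$-equivariant linear map from $\Lambda^3W\otimes S^4W^*$ to the vector fields on $\R^n$. Explicitly, $\beta(e_{n+1}\wedge e_i\wedge e_j\otimes p)=(\partial_ip)\partial_j-(\partial_jp)\partial_i$ for $i,j\le n$, and $\iota_\omega$ vanishes on $\Lambda^3\ker\omega$. So $\beta$ maps into $\cP_0$. It is onto, because for $v\in\cP_0$ homogeneous of degree $k$,
$$
\sum\nolimits_{i,j=1}^n\beta(e_{n+1}\wedge e_i\wedge e_j\otimes x_iv_j)=(n+k-1)\,v\, .
$$
Consequently $\xi\mapsto\zeta_\xi:=\xi\circ\beta$ is an equivariant linear map from $X$ to $Z=(\Lambda^3W\otimes S^4W^*)^*$, with kernel $\R\delta$. Give all tensor spaces the Euclidean structure induced from $W$, and set
$$
|\xi|_0=\|\zeta_\xi\|\, ,\qquad|\xi|_1=\bigl(\|\zeta_\xi\|^2+\|\ell_\xi\|^2\bigr)^{1/2}\, .
$$
Since $a(\xi)=\ell_\xi(e_{n+1})$, the asserted inequality holds. The two polynomial maps
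$$
\Theta_0(\xi)=\zeta_\xi\otimes\omega\, ,\qquad\Theta_1(\xi)=\bigl(\zeta_\xi\otimes\zeta_\xi\otimes\omega\otimes\omega,\ \zeta_\xi\otimes\ell_\xi\bigr)
$$
are $\Aff_n$-equivariant, with $\|\Theta_0(\xi)\|=|\xi|_0$ and $\|\Theta_1(\xi)\|=|\xi|_0|\xi|_1$.

A scalar matrix $\lambda\,\mathrm{id}_W$ acts on $Z$ as multiplication by $\lambda^{4-3}=\lambda$, and on $W^*$ as multiplication by $\lambda^{-1}$. So it acts trivially on the target spaces of $\Theta_0$ and $\Theta_1$. Moreover $\GL(W)=\R^+\cdot\mathrm O(W)\cdot\Aff_n$, because $\R^+\cdot\mathrm O(W)$ is transitive on $W^*\setminus\{0\}$. Therefore $\mu(\xi)$ and $m(\xi)$ are the infima of $\|g\Theta_0(\xi)\|$ and $\|g\Theta_1(\xi)\|$ over all $g\in\GL(W)$. Now apply Proposition \ref{propKN}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmAff}]
Use the notation of Lemma \ref{lemcont}. Choose $C\ge1$ so that (\ref{eq2pt}) holds and $|\xi|_1\le C(|\xi|_0+|a(\xi)|)$ for all $\xi$. The aim is a continuous function $f:X\to\R$ with
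\begin{equation}\label{eqf}
f(g\xi)=f(\xi)\, ,\qquad f(\xi+t\delta)=f(\xi)+t\, ,\qquad|f(\xi)-a(\xi)|\le9C^2|\xi|_0
\end{equation}
for all $g,t,\xi$. Note that $\mu$ is invariant under $\Aff_n$ and under translation by $\R\delta$.

\smallskip\noindent
{\em Step I -- The open set $\{\mu>0\}$.}
For $\mu(\xi)>0$ and $s\in\R$, let
$$
w(\xi,s)=\max\bigl\{4C\mu(\xi)^2-m(\xi-s\delta),\,0\bigr\}\, .
$$
This function is continuous, and $w(g\xi,s)=w(\xi,s)=w(\xi+t\delta,s+t)$. Pick $g$ with $|g\xi|_0<2\mu(\xi)$. For $s=a(g\xi)$ one has $m(\xi-s\delta)\le C|g\xi|_0^2<4C\mu(\xi)^2$. So $w(\xi,\cdot\,)$ is not identically zero.

Now let $s$ be any number with $w(\xi,s)>0$. Then $|g\xi|_0|g\xi-s\delta|_1<4C\mu(\xi)^2$ for some $g$. As $|g\xi|_0\ge\mu(\xi)$, it follows that $|g\xi-s\delta|_1<4C\mu(\xi)\le4C|\xi|_0$. This bounds both $|g\xi|_0$ and $|a(g\xi)-s|$. With (\ref{eq2pt}),
$$
|s-a(\xi)|\le4C|\xi|_0+C\bigl(|\xi|_0+4C|\xi|_0\bigr)\le9C^2|\xi|_0\, .
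$$
Hence
$$
f(\xi):=\int_\R s\,w(\xi,s)\,\mathrm ds\Big/\int_\R w(\xi,s)\,\mathrm ds
$$
is well defined and continuous on $\{\mu>0\}$, and it satisfies (\ref{eqf}) there.

\smallskip\noindent
{\em Step II -- The closed set $\{\mu=0\}$.}
If $\mu(\xi)=0$, choose $g_k$ with $|g_k\xi|_0\to0$. By (\ref{eq2pt}), the sequence $\bigl(a(g_k\xi)\bigr)$ converges, and its limit does not depend on the choice of $(g_k)$. Let $f(\xi)$ be this limit. The two identities in (\ref{eqf}) are clear, and the inequality follows from (\ref{eq2pt}).

Thus (\ref{eqf}) holds on all of $X$. It implies that $|f(\eta)-a(g\eta)|\le9C^2|g\eta|_0$ for all $\eta$ and $g$, and so
$$
\limsup\nolimits_{\eta\to\xi}|f(\eta)-f(\xi)|\le18C^2|g\xi|_0\quad\forall g\in\Aff_n\, .
$$
Therefore $f$ is continuous at every $\xi$ with $\mu(\xi)=0$.

\smallskip\noindent
{\em Step III -- Conclusion.}
Define $h(\xi)=\bigl(\xi|_{\cP_0},f(\xi)\bigr)$. This map is equivariant. By (\ref{eqf}), $f-a$ is a continuous function $\varphi$ of $y=\xi|_{\cP_0}$ alone. In the linear coordinates $(y,a)$ on $X$, therefore, $h(y,a)=(y,a+\varphi(y))$, which is a homeomorphism.

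Finally, let $\Gamma$ be as in the theorem. A $\Gamma$-invariant field in $\cP$ is invariant under all translations. It is thus constant and lies in $\cP_0$. So the $\Gamma$-invariant linear functionals on $X$ form the space $\cP^\Gamma=\cP_0^\Gamma$, whereas those on $Y$ form the larger space $\cP_0^\Gamma\times\R$.
\end{proof}

\begin{rem}\label{remC1}
In Example \ref{ex9}, and for the group $\Gamma$ of Theorem \ref{thmAff}, there is not even a $C^1$-diffeomorphism $F$ mapping the orbits of the first action into orbits of the second. Otherwise $\lambda\mapsto\lambda\circ D_0F$ would inject the invariant linear functionals of the second action into those of the first.
\end{rem}

\section{Proof of the main theorems}\label{sec5}

The classification theorem is proved first, since the rigidity theorem depends on it.

\begin{proof}[Proof of Theorem \ref{thmB}]
Clearly (ii)$\Rightarrow$(i). Conversely, a conjugacy maps $X_{\sE}$ onto $Y_{\sE}$ by Lemma \ref{lemE}(i), and $\Phi_{\sN}\simeq\Psi_{\sN}$ by Theorem \ref{thmN}.

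Now let $G$ be a connected Lie group. Conformal actions have bounded commutators. So by Lemma \ref{lemE}(ii), $X_{\sE}$ is the direct sum of the distinct non-zero spaces $X_\chi$, and likewise for $Y_{\sE}$.

Assume (ii). Within $X_{\sE}$, the space $X_0$ is the set of points with bounded orbit. For $\chi\ne0$,
$$
X_\chi=\bigl\{x\in X_{\sE}:\ \lim\nolimits_{k\to\infty}\Phi_g^kx=0\text{ whenever }\chi(g)<0\bigr\}\, ,
$$
because an element of $\Hom(G,\R)$ that is negative wherever $\chi$ is negative must be a positive multiple of $\chi$. Hence a conjugacy from $\Phi_{\sE}$ to $\Psi_{\sE}$ maps $X_\chi$ onto $Y_\chi$ for every $\chi$. The group $\ker\chi$ is connected, as $\R$ is simply connected, and it acts boundedly on $X_\chi$ and $Y_\chi$. Lemma \ref{lemB} yields (iii).

Assume (iii). To obtain (ii), it suffices to show that $\Phi_\chi,\Psi_\chi$ are topologically conjugate when $\chi\ne0$ and $X_\chi\ne\{0\}$. In this case $\chi$ factors through the image of $G$ in $\GL(X_\chi\times Y_\chi)$, and its derivative does not vanish on the centre of the Lie algebra of this image. So there is a one-parameter subgroup $(g_t)$ with $\chi(g_t)=t$ whose actions on $X_\chi,Y_\chi$ commute with those of $G$.

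Decompose $X_\chi$ into irreducible conformal summands, and take the orthogonal sum of their inner products. Then $\ker\chi$ acts orthogonally, and $\|\Phi_{g_t}x\|^2=\sum_ie^{2c_it}\|x_i\|^2$, where the $x_i$ are the components of $x$ and all $c_i$ are positive. Do the same for $Y_\chi$. By (iii) and the polar decomposition, some linear isometry $B:X_\chi\to Y_\chi$ intertwines the actions of $\ker\chi$. The formulas
$$
h(0)=0\, ,\qquad h(\Phi_{g_t}x)=\Psi_{g_t}Bx\quad(t\in\R,\ \|x\|=1)
$$
define a homeomorphism. It is equivariant under $\ker\chi$ and under $(g_t)$, hence under $G$.
\end{proof}

The link between complete reducibility and Theorem \ref{thmAff} is supplied by two standard observations. They rely on Mostow's theorem \cite{Mostow}: a real linear algebraic group is the semidirect product of its unipotent radical and an algebraic subgroup all of whose rational actions are completely reducible. Affine actions are understood to be continuous and finite-dimensional.

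\begin{lem}\label{lemaff}
Let $G$ be a topological group.
\begin{enumerate}
\item All linear actions of $G$ are completely reducible if and only if all affine actions of $G$ have a fixed point. If this fails, then some affine action without fixed point has irreducible linear part.
\item If an affine action on $\R^n$ has irreducible linear part and no fixed point, then the Zariski closure of its image contains all translations.
\end{enumerate}
\end{lem}

\begin{proof}
An affine action on $\R^n$ is the restriction to $\{\omega=1\}$ of a linear action on $\R^{n+1}$. Its fixed points correspond to the invariant complements of $\ker\omega$. Conversely, if an invariant subspace $Z$ of a linear action has no invariant complement, then $G$ acts by conjugation, without fixed point, on the affine space of projections onto $Z$. Take an affine action without fixed point in the least possible dimension. Suppose its linear part had a proper invariant subspace $U\ne\{0\}$. Then the action modulo $U$ would have a fixed point, so some translate of $U$ would be invariant, and would itself contain a fixed point. This proves (i).

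In (ii), the unipotent radical of the Zariski closure acts trivially in the irreducible linear part. So it is an invariant subspace of translations, and equals $\{0\}$ or $\R^n$. In the first case the action on $\R^{n+1}$ would be completely reducible, and there would be a fixed point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Lemma \ref{lemaff}(i), (ii)$\Leftrightarrow$(iii). Assume (ii). Then $\Hom(G,\R)=\{0\}$, since for $\chi\ne0$ the action
\begin{equation}\label{equni}
g\mapsto\begin{bmatrix}1&\chi(g)\\0&1\end{bmatrix}
\end{equation}
is not completely reducible. So statement (iii) of Theorem \ref{thmB} simply says that $\Phi\simeq\Psi$, and $G$ is rigid.

If (iii) fails, then $G$ has an affine action on some $\R^n$ with irreducible linear part and no fixed point. For $n\ge2$, Lemma \ref{lemaff}(ii) and Theorem \ref{thmAff} show that $G$ is not rigid. For $n=1$, the action has the form $x\mapsto e^{\alpha(g)}x+\gamma(g)$. Either $\alpha$ is a non-zero element of $\Hom(G,\R)$, or $\alpha=0$ and $\gamma$ is such an element. Given $\chi\ne0$, the actions $e^{\chi}$ and $e^{2\chi}$ on $\R$ are conjugate via $x\mapsto x|x|$, but are not linearly conjugate.
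\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
Suppose that (ii) fails. Restricting an isometric action to a minimal invariant affine subspace gives an isometric action on $\R^n$, $n\ge2$, with no proper invariant affine subspace. If its linear part is trivial, then its image consists of all translations, because $G$ is connected. Otherwise the linear part has a non-trivial irreducible summand $U$, and $\dim U\ge2$, again because $G$ is connected. The induced isometric action on $U$ has no fixed point, so Lemma \ref{lemaff}(ii) applies to it. In both cases Theorem \ref{thmAff} yields a nonlinear similarity. The two actions are central, since isometries act boundedly on the successive quotients of the filtration of $\cP$ by degree. So (i) fails.

Now assume (ii), and let $h$ be a conjugacy between central actions $\Phi,\Psi$. Let $\cG=\cU\rtimes\cL$ be Mostow's decomposition of the Zariski closure of the image of $G$ in $\GL(X)\times\GL(Y)$, with unipotent radical $\cU$. Write $(\Phi\times\Psi)_g=u_gl_g$ accordingly. The action $g\mapsto l_g$ has Zariski dense image in $\cL$, so it is completely reducible. It has the same trace as $\Phi\times\Psi$, and this trace is bounded. The operators $l_g$ span a semisimple algebra, on which the form $(B_1,B_2)\mapsto\mathrm{tr}\,B_1B_2$ is non-degenerate. It follows that $g\mapsto l_g$ is bounded.

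The group $\cG$ acts affinely and transitively on the vector space $V=\cU/[\cU,\cU]$, with $\cU$ acting by translation and $\cL$ by conjugation. For a suitable inner product on $V$, the resulting action of $G$ is isometric. By Zariski density it has no proper invariant affine subspace. So (ii) gives $\dim V\le1$, and as $\cU$ is nilpotent, $\dim\cU\le1$. If $\cU$ is trivial, Lemma \ref{lemB} finishes the proof. Otherwise $\cU=\{e^{tA}:t\in\R\}$ with $A\ne0$ nilpotent. The bounded connected group $\{l_g\}$ normalizes $\R A$ and therefore commutes with $A$. Thus
$$
(\Phi\times\Psi)_g=l_g\,e^{\chi(g)A}\quad\forall g\in G\, ,
$$
with $\chi\in\Hom(G,\R)\setminus\{0\}$. Both $l_g$ and $A$ preserve $X$ and $Y$.

Let $C_j=\ker A\cap A^jX$ and $\wt C_j=\ker A\cap A^jY$. Apply Lemma \ref{lemC} to a one-parameter subgroup $(g_t)$ with $\chi(g_t)=t$. It shows that $h(C_j)=\wt C_j$ for every $j$. On these spaces $G$ acts boundedly, through $l_g$. By Lemma \ref{lemB} the actions on $C_j$ and $\wt C_j$ are linearly conjugate. Hence so are the actions on $C_j/C_{j+1}$ and $\wt C_j/\wt C_{j+1}$.

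Choose subspaces $Q_j\subset X\cap\ker A^{j+1}$, invariant under all $l_g$, that $A^j$ maps isomorphically onto a complement of $C_{j+1}$ in $C_j$. As in the construction of a Jordan basis, $X=\bigoplus_j\bigoplus_{i=0}^jA^iQ_j$. So $\Phi$ is linearly conjugate to the action on $\bigoplus_j(C_j/C_{j+1})\otimes\R^{j+1}$ in which $g$ acts on the second factor by $e^{\chi(g)J_{j+1}}$, where $J_{j+1}$ is the nilpotent Jordan block of size $j+1$. The same holds for $\Psi$, and hence $\Phi\simeq\Psi$.
\end{proof}

It remains to place these results and their proofs in the literature. For $G=\R$, Theorem \ref{thmC} is the statement on central parts in \cite{Kuiper,Ladis,BW}, in its conjugacy form. Those works are the source of the strategy of combining cores with an analysis of bounded actions. The decomposition of a central action into a bounded and a unipotent part goes back to Conze and Guivarc'h \cite{CG}. The flexibility of conformal summands in Theorem \ref{thmB}(iii) is the usual flexibility of linear sinks and sources. For compact connected groups, Theorems \ref{thmA}--\ref{thmC} reduce to \cite{Schultz}.

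Theorem \ref{thmN} has relatives in homogeneous dynamics. The linear action of a cocompact lattice of $\SL_2(\R)$ on $\R^2\setminus\{0\}$ is dual to a horocycle foliation, and topological rigidity of such foliations was proved by Marcus \cite{Marcus}; see Witte \cite{Witte} for other lattices and foliations. Gorodnik, Hitchman and Spatzier \cite{GHS} prove regularity of conjugacies for certain actions of Zariski dense groups on compact homogeneous spaces. The argument of Section \ref{sec3} needs no lattice, invariant measure or hyperbolicity. Two of its devices are classical: normalized limits of matrices are due to Furstenberg \cite{Furst}, and the use of differences in Lemma \ref{lemP} is familiar from proofs of the Darmois--Skitovich theorem.

Nonlinear similarities were found for finite cyclic groups in \cite{CS}, by surgery theory; see \cite{HP} for the later theory. By \cite{KR}, the non-periodic central part of a single operator is topologically rigid. Restricting Example \ref{ex9} to the Zariski dense subgroup $\Z^2$ shows that this fails for pairs of commuting unipotent $9\times9$-matrices. In Lemma \ref{lemcont}, the passage from $\Aff_n$ to $\GL_{n+1}(\R)$ by adjoining $\omega$ is an instance of the transfer principle of invariant theory \cite{Grosshans}.

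Some questions are left open. Actions that are not completely reducible are classified here only in the setting of Theorem \ref{thmC}, and the dimensions $9$ and $15$ are not claimed to be minimal. Apart from Remark \ref{remC1}, orbit equivalence is not treated. For groups of dimension greater than one it behaves quite differently from conjugacy, as is known from holomorphic linear flows \cite{CKP}.

\section{Rigidity of disconnected groups}\label{sec6}

Theorem \ref{thmA} cannot hold for all groups, since the finite groups of \cite{CS} satisfy (ii) but not (i). The last result shows that bounded actions are the only obstacle. It thereby reduces the rigidity problem for an arbitrary group to the corresponding problem for compact groups.

\begin{theorem}\label{thmD}
For a topological group $G$ the following are equivalent:
\begin{enumerate}
\item $G$ is rigid;
\item every linear action of $G$ is completely reducible, and any two topologically conjugate bounded linear actions of $G$ are linearly conjugate.
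\end{enumerate}
\end{theorem}

\begin{proof}
Assume (ii), and let $\Phi,\Psi$ be topologically conjugate. Suppose that $G^\circ$ had a continuous homomorphism $\chi\ne0$ to $\R$. As $G^\circ$ is open, normal and of finite index, the action (\ref{equni}) of $G^\circ$ would induce a linear action of $G$ whose restriction to $G^\circ$ is not completely reducible. This contradicts (ii) and Clifford's theorem. By Lemma \ref{lemE}(ii), therefore, $\Phi_{\sE}$ and $\Psi_{\sE}$ are bounded on $G^\circ$, and hence on $G$. Theorem \ref{thmB} and (ii) now give $\Phi\simeq\Psi$.

Conversely, it must be shown that $G$ is not rigid if some linear action fails to be completely reducible. By Lemma \ref{lemaff} and Theorem \ref{thmAff}, the only case to consider is that of an affine action $x\mapsto\alpha(g)x+\gamma(g)$ on $\R$ without fixed point. If $|\alpha|$ is not constant, then $|\alpha|$ and $|\alpha|^2$ form a nonlinear similarity on $\R$. Otherwise $\alpha(g)=\pm1$ for all $g$, and some $g_0$ acts as a non-trivial translation. For $c=1,2$, define a linear action on $\R^2$ by
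$$
\Phi^c_g=\begin{bmatrix}e^{c\gamma(g)}&0\\0&e^{-c\gamma(g)}\end{bmatrix}\begin{bmatrix}0&1\\1&0\end{bmatrix}^{(1-\alpha(g))/2}.
$$
The map $(x_1,x_2)\mapsto(x_1|x_1|,x_2|x_2|)$ is a conjugacy from $\Phi^1$ to $\Phi^2$, but the traces of $\Phi^1_{g_0}$ and $\Phi^2_{g_0}$ differ.
\end{proof}

\end{document}
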